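\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\GG}{{\cal G}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\tw}{\mathrm{tw}}
\DeclareMathOperator{\dist}{\mathrm{dist}}
\DeclareMathOperator{\var}{\mathrm{var}}

\title{Square-root separators suffice for\\ weighted approximation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balanced separators of size $O(\sqrt{n})$ give a polynomial-time approximation scheme for the largest independent set,
but for the weighted problem they were only known to give a quasipolynomial one.
We prove that in every hereditary class with such separators, one can in polynomial time delete vertices carrying an $o(1)$ fraction
of the total cost so that the treewidth drops to $o(\log n)$.  Consequently, Maximum Weight Independent Set, Minimum Weight Vertex Cover,
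Maximum Weight Cut and many other weighted problems have efficient polynomial-time approximation schemes in all these classes.
\end{abstract}

We call a set $S$ of vertices of an $n$-vertex graph $G$ a \emph{balanced separator} if no component of $G-S$ has more than $2n/3$ vertices.
Lipton and Tarjan~\cite{lt79} proved that planar graphs have balanced separators of size $O(\sqrt{n})$, and deduced
a polynomial-time approximation scheme for the largest independent set~\cite{lt80}.  Their deduction works in every hereditary class
with \emph{strongly sublinear separators}, that is, with balanced separators of size $O(n^\beta)$ for some $\beta<1$.
Local search gives approximation schemes for many other unweighted problems in these classes~\cite{hpq}.

Both methods count vertices, and they break down in the presence of a \emph{cost assignment} $\rho:V(G)\to\mathbb{R}_0^+$.
(We write $\rho(X)$ for the sum of the values on a set $X$ and $\rho(G)$ for the sum of all values, and we do the same for other functions.)
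Weighted problems are instead handled by Baker's technique~\cite{baker}: One deletes a set of small cost so that the rest has bounded treewidth,
and applies dynamic programming.  Dvořák~\cite{twd} called the classes where this is always possible
\emph{fractionally treewidth-fragile}; see~\cite{meta,lahiri,rwz} for the resulting algorithms.
He conjectured that strongly sublinear separators imply this property, and he proved it for classes of bounded maximum degree.
With no assumption besides the separators, he obtained polylogarithmic treewidth.

\begin{theorem}[Dvořák~\cite{onsubsep}]\label{thm-old}
For every hereditary class $\GG$ with strongly sublinear separators, there is a polynomial $q$ with the following property.
If $G\in\GG$ has $n$ vertices, $\rho$ is a cost assignment and $t\ge 1$, then some set $X\subseteq V(G)$ satisfies $\rho(X)\le\rho(G)/t$
and $\tw(G-X)\le q(t\log n)$.
\end{theorem}

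This leads to approximation schemes running in quasipolynomial time~\cite{lahiri}; see~\cite{bc} for a recent scheme of this kind
for denser graphs.  To get polynomial time, one needs treewidth $O(\log n)$.

Theorem~\ref{thm-old} is proved by recursively using separators that consist of a part of small cost, which is deleted,
and of a few \emph{outliers}, which are put in the bags of the tree decomposition.  The number of outliers needed to bring the cost down to $\rho(G)/t$
was studied further in~\cite{weighted}, but the improvement obtained there concerns small $t$.
The recursion has $\log n$ levels and each of them is paid for separately, so it requires $t$ of order $\log n$.
Moreover, the subdivided complete bipartite graphs from~\cite{weighted} need $\Omega(t)$ outliers, although all their subgraphs have
separators of size $O(\sqrt{n})$.  Hence, for separators of this size, even an optimal bound on the outliers would
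only bring the method down to $\Theta(\log n)$.

We get below this bound, by letting different levels of the recursion share their cuts.
For $c\ge 1$ and $0<\beta<1$, let $\GG_{c,\beta}$ consist of the graphs in which every subgraph with $N\ge 2$ vertices has a balanced separator of size
at most $cN^\beta\log^c N$.  Logarithms are binary unless written as $\ln$.

\begin{theorem}\label{thm-main}
For all $c\ge 1$, $0<\beta<1$ and $a\ge 0$, there is a constant $C$ and a deterministic polynomial-time algorithm that, given
a graph $G\in\GG_{c,\beta}$ with $n\ge 4$ vertices and a cost assignment $\rho$, returns a set $X\subseteq V(G)$ with
$$\rho(X)\le \frac{C\rho(G)}{(\log\log n)^{1/4}}$$
and a tree decomposition of $G-X$ of width at most
$$\frac{C(\log n)^{\beta/(1-\beta)}}{(\log\log n)^a}.$$
\end{theorem}

For $\beta=1/2$, the width is $o(\log n)$.  Recall that an \emph{efficient polynomial-time approximation scheme} (EPTAS) finds a solution
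within factor $1\pm\varepsilon$ of the optimum in time $f(\varepsilon)$ times a fixed polynomial in the size of the input.

\begin{corollary}\label{cor-eptas}
In every hereditary class with balanced separators of size $\sqrt{n}\log^{O(1)}n$, each of the following problems has an EPTAS.
\begin{itemize}
\item[(a)] Finding an induced subgraph of maximum weight with a property $\Pi$, for any hereditary property $\Pi$ that includes the edgeless graphs
and for which this problem can be solved in time $2^{k\log^{O(1)}k}n^{O(1)}$ given a tree decomposition of width $k$.
\item[(b)] Minimum Weight Vertex Cover.
\item[(c)] Maximizing a sum of non-negative binary constraints on the edges, over a fixed finite domain.
\end{itemize}
\end{corollary}

Part (a) includes Maximum Weight Independent Set and the heaviest induced forest or bipartite subgraph~\cite{book}, and part (c) includes Maximum Weight Cut.
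The algorithms need only the graph, and no drawing or other representation of it.  They apply, for instance, to the graphs
that exclude a fixed induced minor and a fixed complete bipartite subgraph, which have separators of size $O(\sqrt{n})$ by~\cite{kl} and~\cite{ko}.
We made no attempt to optimize the function $f$, which is triply exponential.

The costs can also be eliminated from the statement, giving the form in which fractional treewidth-fragility is usually applied.

\begin{corollary}\label{cor-thin}
Given $G\in\GG_{c,\beta}$, one can find in polynomial time sets $X_1,\ldots,X_p\subseteq V(G)$ such that each graph $G-X_i$ has a tree decomposition
as in Theorem~\ref{thm-main} and each vertex belongs to $O(p/(\log\log n)^{1/4})$ of the sets.
\end{corollary}

Let us remark that our treewidth bound grows with $n$, so it does not establish fractional treewidth-fragility.
For $\beta>1/2$ we only get quasipolynomial time, and we do not know whether the exponent $1/2$ in Corollary~\ref{cor-eptas} can be increased.

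The proof has two parts.  Sections~\ref{sec-dist} and~\ref{sec-forest} follow the recursive approach of~\cite{onsubsep}, and
use the duality between flows and metrics~\cite{lr} and Seymour's version of region growing~\cite{seymour} to lose only a power of $\log\log n$.
The new ingredient is Lemma~\ref{lemma-share} in Section~\ref{sec-share}, which holds for all graphs and gains an arbitrary power of $\log\log n$.
Its choice of a favorable scale is inspired by Valiant's depth reduction~\cite{valiant}.
The two parts are combined in Section~\ref{sec-final}.

\section{Separators and distances}\label{sec-dist}

Throughout the paper, $c$, $\beta$ and $a$ are fixed, constants may depend on them, and inputs of algorithms are rational.  We let
$$\gamma=\frac{\beta}{1-\beta},\qquad m=\log n,\qquad \lambda=\log\log n.$$
Applying the separators recursively shows that every $N$-vertex graph in $\GG_{c,\beta}$ has treewidth $O(N^\beta\log^c N)$.
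The class also has polynomial expansion~\cite{dn}, and in particular its graphs are $d$-degenerate for a constant $d$.

For a function $z:V(G)\to\mathbb{Z}_0^+$, let $\dist_z(x,y)$ be the minimum of $\sum_{v\in V(P)}(1+z(v))$ over all paths $P$ from $x$ to $y$ in $G$,
or $\infty$ if there is no such path.  This function satisfies the triangle inequality, but note that $\dist_z(x,x)=1+z(x)$.
The following lemma is the only further use we make of the separators.  Routing an expander along a flow, as in its proof,
is a familiar way of certifying large treewidth; compare~\cite{gm}.

\begin{lemma}\label{lemma-spread}
There are constants $0<\eta<1$ and $c_1$ with the following property.  Given $G\in\GG_{c,\beta}$, a probability distribution $\mu$ on $V(G)$ and
an integer $R\ge 2$, one can find in polynomial time a function $z:V(G)\to\mathbb{Z}_0^+$ with $z(G)\le c_1R^{1+\gamma}\log^{c_1}R$
such that two vertices $x$ and $x'$ chosen independently from $\mu$ satisfy $\dist_z(x,x')>R$ with probability at least $\eta$.
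\end{lemma}
\begin{proof}
Fix a rational number $0<h\le 1$ such that for every even $q\ge 4$, there is a cubic graph on $q$ vertices in which every set $S$ of at most $q/2$ vertices is
left by at least $h|S|$ edges~\cite{bol}.  Let $\xi=h/18$, $\eta=\xi/2$ and $\ell=\lfloor 4R/\xi\rfloor+1$.  The even integer $q$ will be chosen later.

For $y:V(G)\to\mathbb{R}_0^+$, let $D_y(x,x')$ be the minimum of $1$ and of the sums $\sum_{v\in V(P)}(y(v)+1/\ell)$ over all paths $P$ from $x$ to $x'$.
Maximizing the expected value of $D_y(x,x')$ subject to $y(G)\le q$ is a linear program, which can be solved in polynomial time.
Suppose first that the maximum is at least $\xi$.  For an optimal $y$, we then have $D_y(x,x')\ge \xi/2$ with probability at least $\eta$.
Let $z(v)=\lfloor \ell y(v)\rfloor$.  Then $z(G)\le \ell q$ and $1+z(v)\ge \tfrac{\ell}{2}(y(v)+1/\ell)$, and thus
$D_y(x,x')\ge \xi/2$ implies $\dist_z(x,x')\ge \ell\xi/4>R$.  Hence, it suffices to show that the maximum is at least $\xi$
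for a suitable $q=O(\ell^\gamma\log^{O(1)}\ell)$.

Suppose it is smaller.  By the minimax theorem, there is a randomized rule that for each pair $(x,x')$ either \emph{fails} or returns a path $P$ from $x$ to $x'$,
such that for a random pair and for every $y$ with $y(G)\le q$,
$$\Pr[\text{failure}]+\sum_{v\in V(G)}(y(v)+1/\ell)\Pr[v\in V(P)]<\xi.$$
Modify the rule to fail also when the path has more than $\ell$ vertices.  By the case $y=0$, the modified rule fails with probability less than $\xi$.
Let $p_v$ be the probability that it returns a path through $v$.  We have $\sum_v p_v\le\ell$, and concentrating $y$ on $v$ gives $qp_v\le 1$.

Let $Q$ be a cubic graph as above, and partition its edges into four matchings.  Choose $x_i$ from $\mu$ independently for each $i\in V(Q)$,
and apply the rule independently to $(x_i,x_{i'})$ for each edge $ii'$ of $Q$.  By Markov's inequality, with probability at least $2/3$
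the rule fails on at most $\tfrac{9}{2}\xi q=hq/4$ edges.  The outcomes for the edges of one matching are independent.  Hence, a vertex $v$ lies
on at least $j$ of their paths with probability at most $(qp_v)^j/j!\le qp_v/j!$.  For $j=\lceil\log(24q\ell)\rceil$, the sum of these bounds over all
vertices and the four matchings is at most $4q\ell/j!\le 1/3$.  We can therefore fix an outcome with at most $hq/4$ failures in which
each vertex lies on at most $4j$ paths.

The union $H$ of these paths and of the vertices $x_i$ has at most $3q\ell$ vertices.  There is a set $S$ of size at most $\tw(H)+1$ such that each component of $H-S$
contains $x_i$ for at most $q/2$ indices $i$.  Delete from $Q$ the edges on which the rule failed and the edges whose paths meet $S$.
All components of the resulting graph have at most $q/2$ vertices, and thus at least $hq/2$ edges were deleted.  It follows that $4j|S|\ge hq/4$, and so
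$$q=O\bigl((q\ell)^\beta\log^{c+1}(q\ell)\bigr).$$
This is false for a suitable $q=O(\ell^\gamma\log^{O(1)}\ell)$.
\end{proof}

We also need to detect large distances using a small number of real-valued functions.
The next lemma is a single-scale version of Bourgain's embedding~\cite{bourgain}; we include a deterministic proof in the Appendix.

\begin{lemma}\label{lemma-coord}
Let $d'$ be a metric on a finite set $V$, with infinite distances allowed.  Let $w\ge 2$ be an integer, let $N\subseteq V$ have size at most $w$, and let $\Delta>0$.
One can find in polynomial time $1$-Lipschitz functions $f_1,\ldots,f_J:V\to\mathbb{R}$, where $J=2\lceil\log w\rceil(\lceil\log w\rceil+1)$, with the following property.
If $x,y\in N$ and $|f_j(x)-f_j(y)|\le\Delta$ for all $j$, then $d'(x,y)\le (4\log w+1)\Delta$.
\end{lemma}

\section{Elimination forests of small depth}\label{sec-forest}

An \emph{elimination forest} of a graph $G$ is a rooted forest $T$ with vertex set $V(G)$ such that one end of each edge of $G$ is an ancestor of the other.
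We count each vertex among its own ancestors and descendants.  The \emph{depth} of a vertex is the number of its ancestors, and the depth of $T$ is the maximum depth of a vertex.
Let $T_u$ be the set of descendants of $u$, and let $N_T(u)$ be the set of vertices outside of $T_u$ that have a neighbor in $T_u$ in the graph $G$.

\begin{lemma}\label{lemma-forest}
There is a constant $c_2$ with the following property.  Let $G\in\GG_{c,\beta}$ have $n$ vertices, where $n$ is sufficiently large, and let $\pi$ be a cost assignment
with $\pi(G)\le 3$ and $\pi(v)\ge 1/n$ for all $v$.  One can find in polynomial time a set $X_0\subseteq V(G)$ with $\pi(X_0)\le c_2/\lambda$ and
an elimination forest $T$ of $G-X_0$ of depth at most $m^{1+\gamma}\lambda^{c_2}$, such that every $u\in V(T)$ satisfies
$|N_T(u)|\le m^\gamma\lambda^{c_2}$ and $\pi(x)\le\pi(u)$ for all $x\in T_u$.
\end{lemma}
\begin{proof}
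Let $R=\lceil m\lambda^2\rceil$, and let $Z=m^{1+\gamma}\lambda^{O(1)}$ be twice the bound from Lemma~\ref{lemma-spread} for the distance $4R$.
Let $k_0=\lceil\lambda^2Z/R\rceil=m^\gamma\lambda^{O(1)}$ and $\alpha=C_0\lambda/R$, where $C_0$ is a sufficiently large constant.

We build $T$ from the roots down.  In each \emph{round}, we process a connected set $K$ of vertices all of whose neighbors outside of $K$ have already been placed in $T$ or
deleted (that is, added to $X_0$).  We start with the components of $G$.  Let $N(K)$ be the set of placed neighbors of $K$; we maintain that $|N(K)|\le 4k_0/\eta$.

Let $U$ consist of the $k_0$ most expensive vertices of $K$, or of all of $K$ if $|K|\le k_0$.  We place $U$ in $T$ as a path, in the order of non-increasing costs,
below the last vertex placed in the round that produced $K$ (if there is such a round).  Suppose that $K'=K\setminus U$ is non-empty, and let $M=\pi(K')$ and $N=N(K)\cup U$.
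Apply Lemma~\ref{lemma-spread} to $G$ with the distance $4R$ twice, for the distribution $\pi/M$ on $K'$ and for the uniform distribution on $N$.  Let $z$ be the sum of the
two resulting functions, so that $z(G)\le Z$.  A vertex $v$ is \emph{special} if $z(v)>0$, and \emph{ordinary} otherwise.

We now remove balls from $G[K']$ one by one, until nothing remains.  Choose a remaining vertex $x$.  For a remaining vertex $v$, let $s(v)$ be the minimum of
$\sum_{v'\in V(P-v)}(1+z(v'))$ over the paths $P$ from $x$ to $v$ through the remaining vertices.  For $i\ge 0$, let
$$B_i=\{v:s(v)\le i\}\qquad\text{and}\qquad L_i=\{v:s(v)\le i\le s(v)+z(v)\}.$$
All remaining neighbors of $B_i\setminus L_i$ belong to $B_i$.  We claim that there is $i\in\{1,\ldots,R\}$ such that
\begin{itemize}
\item[(i)] the ordinary vertices of $L_i$ have total cost at most $\alpha\,\pi(B_i)\ln\bigl(eM/\pi(B_i)\bigr)$, and
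\item[(ii)] $L_i$ contains at most $2\alpha z(B_i)$ special vertices.
\end{itemize}
Indeed, the numbers $h_i=\ln(eM/\pi(B_i))$ form a non-increasing sequence between $1$ and $\ln(3en)$.  The ordinary vertices of $L_i$ lie in $B_i\setminus B_{i-1}$.
Hence, if (i) fails, then $\pi(B_{i-1})<(1-\alpha h_i)\pi(B_i)$, and so $h_{i-1}>(1+\alpha)h_i$.  This happens for $O(\lambda/\alpha)$ indices.
Next, let $\sigma_i$ be the sum over $j\le i$ of the numbers of special vertices in $L_j$.  A special vertex $v$ belongs to $1+z(v)\le 2z(v)$ of the sets $L_j$, and thus
$\sigma_i\le 2z(B_i)\le 2Z$.  If (ii) fails, then $\sigma_i\ge 1$ and $\sigma_i>(1+\alpha)\sigma_{i-1}$.  Since $\log Z=O(\lambda)$, this also happens for $O(\lambda/\alpha)$ indices.
As $\lambda/\alpha=R/C_0$, the claim follows.

For such an index $i$, we remove $B_i$ from the remaining vertices and add $L_i$ to $X_0$.  Each component $K''$ of $G[B_i\setminus L_i]$ is processed in a later round.
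Every $v\in K''$ satisfies $\dist_z(x,v)\le R$, so any two (possibly equal) vertices of $K''$ are at distance at most $2R$.
By the choice of $z$, we have $(\pi(K'')/M)^2\le 1-\eta$, and thus
\begin{equation}\label{eq-shrink}
\pi(K'')\le(1-\eta/2)M.
\end{equation}
Similarly, any two vertices $y\in N(K'')\subseteq N$ with $z(y)<R$ are at distance at most $4R$, and so there are at most $(1-\eta/2)|N|$ such vertices.
At most $Z/R\le k_0$ vertices $y$ have $z(y)\ge R$.  Therefore, $|N(K'')|\le(1-\eta/2)(4k_0/\eta+k_0)+k_0\le 4k_0/\eta$, as required.

The construction gives an elimination forest of $G-X_0$ in which the costs do not increase towards the leaves.  If $u$ is placed when processing $K$, then
$N_T(u)\subseteq N(K)\cup U$, and so $|N_T(u)|=O(k_0)$.  By (\ref{eq-shrink}), each vertex takes part in $O(m)$ rounds, and thus $T$ has depth $O(k_0m)$.

It remains to bound $\pi(X_0)$.  To pay for the ordinary vertices of $L_i$, we charge $\alpha\pi(v)\ln(eM/\pi(B_i))$ to each $v\in B_i$.
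If $v$ receives another charge in its next round, in which $M'$ plays the role of $M$, then $M'\le\pi(B_i)$, and the present charge is at most $\alpha\pi(v)(1+\ln(M/M'))$.
The logarithms telescope, and the last charge is at most $\alpha\pi(v)\ln(3en)$.  Hence, $v$ is charged $O(\alpha m\pi(v))=O(\pi(v)/\lambda)$ in total.
By (ii), one round deletes at most $2\alpha Z$ special vertices, each of cost at most $\pi(U)/k_0$.  The sets $U$ from different rounds are disjoint,
so the total cost of these vertices is at most $6\alpha Z/k_0=O(1/\lambda)$.
\end{proof}

\section{Sharing the cuts}\label{sec-share}

In this section, $G$ is an arbitrary graph with an elimination forest $T$ and with edge costs $\omega:E(G)\to\mathbb{R}_0^+$.
For an edge $e$, let $\hat{e}$ denote the end of $e$ that is an ancestor of the other end.  For $F\subseteq E(G)$ and $u\in V(G)$, let $C_F(u)$ be the component of $G[T_u]-F$ containing $u$.

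Any two of the graphs $C_F(u)$ are disjoint or nested.  Hence, $G-F$ has an elimination forest $T^F$ in which the descendants of $u$ are exactly the vertices of $C_F(u)$.
An edge $e\notin F$ belongs to $C_F(u)$ if and only if $u$ is an ancestor of $\hat{e}$ in $T^F$.  When $F$ grows, each vertex can only lose ancestors, and the remaining ones keep their order.

For a function $f$ and an edge $e=xy$, let $\nabla f(e)=|f(x)-f(y)|$.  Consider a system $f$ of functions $f_{u,j}:T_u\to\mathbb{R}$, one for each $u\in V(G)$ and $j\in\{1,\ldots,J\}$.
Its \emph{variation} is
$$\var_F(f)=\frac{1}{J}\sum_{u,j}\ \sum_{e\in E(C_F(u))}\omega(e)\nabla f_{u,j}(e).$$
This measures the cost of cutting all the graphs $C_F(u)$ along the level sets of their functions.
If $\omega(G)\le 1$, $T$ has depth $W$ and the functions change by at most $1$ along each edge, then the variation is at most $W$.
We show that it can be made much smaller by deleting a cheap set of edges and perturbing the functions a little.

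The idea is as follows.  A cut made for $u$ also splits the graphs $C_F(v)$ for vertices $v$ far below $u$, and their vertices thereby lose ancestors.
We perform all cuts for which this gain is large compared to the cost.  Once there are none, the functions of $u$ are nearly constant on most of the graphs $C_F(v)$.
We then make them exactly constant on most of each such graph, which increases their differences only on the few edges that start just below $u$.
These edges are subsequently treated in the same way.

\begin{lemma}\label{lemma-share}
For every integer $r\ge 1$, there is a constant $C_r$ with the following property.  Let $g\ge 2$ and $W\ge\exp(C_rg^3)$ be integers, and suppose that $\omega(G)\le 1$ and that $T$ has depth at most $W$.
Let $f$ be a system of functions such that for all $u$, $j$ and $e\in E(G[T_u])$, we have $\nabla f_{u,j}(e)\le 1+y_u(e)$ for some numbers $y_u(e)\ge 0$.
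Let $Y=\sum_u\sum_{e\in E(G[T_u])}\omega(e)y_u(e)$.  Then one can find in polynomial time a set $F\subseteq E(G)$ and a system $f'$ such that
\begin{itemize}
\item $\omega(F)\le C_r/g$,
\item $|f'_{u,j}(x)-f_{u,j}(x)|\le\exp(C_rg^3)$ for all $u$, $j$ and $x\in T_u$, and
\item $\var_F(f')\le C_r(W/g^r+Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda=4^{g^3}$; we can assume that $W\ge\Lambda^r$.  We start with $F=\emptyset$, and we enlarge $F$ and modify $f$ in a bounded number of steps.
Ancestors and depths always refer to the current forest $T^F$.  A \emph{triple} is a tuple $(u,j,e)$ with $e\in E(C_F(u))$.

The differences of the functions are controlled by \emph{windows}.  A window consists of an integer \emph{width} $D$, a \emph{height} $\tau>0$, and the following data.
\begin{itemize}
\item For each edge $e\notin F$, a set $A(e)$ of at most $D$ ancestors of $\hat{e}$, forming an initial segment of the path from $\hat{e}$ to the root.
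\item For each triple, a number $\varphi(u,j,e)\in[0,\tau]$, which is zero unless $u\in A(e)$.
\end{itemize}
The \emph{size} of the window is $\frac{1}{J}\sum\omega(e)\varphi(u,j,e)$, where the sum is over all triples.  Note that the size is at most $\tau D$.
Whenever $F$ grows, we remove from $A(e)$ the vertices that are no longer ancestors of $\hat{e}$.  The result is again a window, and its size is not larger.

Each window has a \emph{generation} $i$ and a \emph{rank} $h$, where $0\le i\le h\le r$.  Let $K_0=1$ and $K_{p+1}=4(p+2)K_p$.
After $p$ steps, there are $p+1$ windows and the following conditions hold.
\begin{itemize}
\item[(i)] For each triple, $\nabla f_{u,j}(e)$ is at most $2^py_u(e)$ plus the sum of the numbers $\varphi(u,j,e)$ over all windows.
\item[(ii)] Each window of generation $i$ satisfies $D\ge W/\Lambda^i$, $\tau\le 2^p\Lambda^i$ and $\tau D\le 2^pW/g^i$.
\item[(iii)] Each window of rank $h$ has size at most $K_p(W/g^h+Y)$.
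\end{itemize}
Initially, there is one window, with $D=W$, $\tau=1$, $\varphi=1$ and $i=h=0$, in which $A(e)$ consists of all ancestors of $\hat{e}$.

Suppose that $p$ steps were performed, and let $h$ be the smallest rank of a window.  Since $2^p\le K_p$, conditions (i) and (iii) imply
\begin{equation}\label{eq-var}
\var_F(f)\le(p+2)K_p(W/g^h+Y).
\end{equation}
If $h=r$, we stop.  Otherwise, we \emph{process} a window of rank $h$.  From now on, $D$, $\tau$, $A$, $\varphi$ and $i$ refer to this window.  Note that $i<r$, and so $D\ge\Lambda$.

\medskip\noindent\emph{Cutting.}
Let $\Psi=\sum_{e\notin F}\omega(e)|A(e)|$, so that $0\le\Psi\le D$.  For $u$, $j$ and a real number $\theta$, let $S(u,j,\theta)$ be the set of edges of $C_F(u)$
such that $f_{u,j}$ is at most $\theta$ at exactly one of their ends.  There are polynomially many such sets.
As long as adding one of these sets $S$ to $F$ decreases $\Psi$ by more than $gD\omega(S)$, we add it.  In total, this increases $\omega(F)$ by at most $1/g$.

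Consider the situation when no further set can be added, and let $V=\var_F(f)$; the bound (\ref{eq-var}) still holds.
Suppose that $v\in V(C_F(u))$, that $v\in A(e)$, and that $\theta$ lies strictly between $f_{u,j}(v)$ and $f_{u,j}(\hat{e})$.
Since $C_F(v)\subseteq C_F(u)$, the set $S(u,j,\theta)$ separates $v$ from $\hat{e}$ in $C_F(v)$, and thus adding this set to $F$ would remove the contribution $\omega(e)$ of the pair $(v,e)$ from $\Psi$.
The total contribution removed is at most $gD\omega(S(u,j,\theta))$.  Integrating over $\theta$, we obtain
\begin{equation}\label{eq-poincare}
\sum_{v\in V(C_F(u))}\ \sum_{e:v\in A(e)}\omega(e)|f_{u,j}(v)-f_{u,j}(\hat{e})|\le gD\sum_{e\in E(C_F(u))}\omega(e)\nabla f_{u,j}(e).
\end{equation}

\medskip\noindent\emph{Choosing a scale.}
Sum (\ref{eq-poincare}) over all $u$ and $j$ and divide by $J$.  Let $O_t$ be the part of the resulting left-hand side formed by the terms where $v$ is exactly $t$ levels below $u$.
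Then $\sum_t O_t\le gDV$.  The sum of $1/t$ over the integers $t$ with $D/\Lambda\le t\le D/(2g)$ is at least $\ln(\Lambda/(4g))\ge g^3$.
Hence, one of these integers satisfies
\begin{equation}\label{eq-scale}
O_t\le\frac{DV}{g^2t}.
\end{equation}
We fix this $t$ and let $\sigma=\tau D/(tg)$.  Note that $2\tau\le\sigma\le\tau\Lambda/2$.

\medskip\noindent\emph{Flattening.}
Let $\psi:\mathbb{R}\to\mathbb{R}$ be the odd function with $\psi(s)=0$ for $0\le s\le\sigma$, $\psi(s)=2(s-\sigma)$ for $\sigma\le s\le 2\sigma$, and $\psi(s)=s$ for $s\ge 2\sigma$.
This function is $2$-Lipschitz, and it satisfies $|\psi(s)-s|\le\sigma$ and $|\psi(s)|\le 2\max(0,|s|-\sigma)$.
For all $u$ and $j$, each descendant $v$ exactly $t$ levels below $u$, and each $x\in V(C_F(v))$, let
$$\tilde{f}_{u,j}(x)=f_{u,j}(v)+\psi\bigl(f_{u,j}(x)-f_{u,j}(v)\bigr).$$
At all other vertices, let $\tilde{f}_{u,j}=f_{u,j}$.  No value changes by more than $\sigma$.

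Consider a triple $(u,j,e)$.  By (i), we have $\nabla f_{u,j}(e)\le\varphi(u,j,e)+b$, where $b$ is the sum of $2^py_u(e)$ and of the contributions of the other windows.
We say that the triple is \emph{shallow} if $\hat{e}$ is fewer than $t$ levels below $u$.  In that case, the value at $\hat{e}$ is unchanged, and thus
$$\nabla\tilde{f}_{u,j}(e)\le\tau+b+\sigma\le b+2\sigma.$$
If the triple is not shallow, then $e$ belongs to $C_F(v)$ for a unique descendant $v$ exactly $t$ levels below $u$, and
$$\nabla\tilde{f}_{u,j}(e)\le 2\varphi(u,j,e)+2b.$$
We say that such a triple is \emph{bad} if $u\in A(e)$ and $|f_{u,j}(v)-f_{u,j}(\hat{e})|>\sigma/2$.
If it is not bad, then $\nabla\tilde{f}_{u,j}(e)\le 2b$.  This is clear when $u\notin A(e)$, since then $\varphi(u,j,e)=0$.
Otherwise, we have $\tilde{f}_{u,j}(\hat{e})=f_{u,j}(v)$, and the value of $f_{u,j}$ at the other end of $e$ differs from $f_{u,j}(v)$ by at most $\sigma/2+\tau+b\le\sigma+b$;
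so the bound follows from the last property of $\psi$.

We replace $f$ by $\tilde{f}$ and update the windows as follows.
\begin{itemize}
\item In the processed window, we double the height, double $\varphi$ on the bad triples, set $\varphi$ to zero on all other triples, and increase the rank to $h+1$.
\item In every other window, we double the height and all the numbers $\varphi(u,j,e)$.
\item We add a window of generation and rank $i+1$, with width $t$ and height $2\sigma$.  Its set for an edge $e$ consists of the ancestors of $\hat{e}$ fewer than $t$ levels above $\hat{e}$,
and its numbers are $2\sigma$ on the shallow triples and zero elsewhere.
\end{itemize}
The three bounds on $\nabla\tilde{f}_{u,j}(e)$ show that (i) holds for $p+1$.  Condition (ii) is clear for the old windows.  For the new one, it follows from
$t\ge D/\Lambda$, $2\sigma\le\tau\Lambda$ and $2\sigma t=2\tau D/g$.  In particular, the new window has size at most $2^{p+1}W/g^{i+1}$.
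Thus, it remains to check (iii) for the processed window.  For a bad triple, $v$ lies between $u$ and $\hat{e}$, and so $u\in A(e)$ implies $v\in A(e)$.
Each bad triple therefore contributes more than $\omega(e)\sigma/(2J)$ to $O_t$.  By (\ref{eq-scale}) and (\ref{eq-var}), the new size of the processed window is at most
$$2\tau\cdot\frac{2O_t}{\sigma}\le\frac{4V}{g}\le K_{p+1}(W/g^{h+1}+Y).$$
This finishes the description of a step.

\medskip
Each window is processed at most $r$ times, and each time it gives rise to one window of the next generation.  Windows of generation $r$ are never processed.
Hence, the number of steps is at most $P=r+r^2+\ldots+r^r$.  At the end, we have $\omega(F)\le P/g$, each value has changed by at most $P2^P\Lambda^r$,
and (\ref{eq-var}) holds with $h=r$.  The final system $f$ can thus serve as $f'$.
\end{proof}

\section{Reducing the treewidth}\label{sec-final}

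We first prove the version of Theorem~\ref{thm-main} in which edges are deleted.

\begin{theorem}\label{thm-edge}
Given $G\in\GG_{c,\beta}$ with $n\ge 4$ vertices and edge costs $\omega$, one can find in polynomial time a set $F^*\subseteq E(G)$ with
$\omega(F^*)=O(\omega(G)/\lambda^{1/4})$ and a tree decomposition of $G-F^*$ of width $O(m^\gamma/\lambda^a)$.
\end{theorem}
\begin{proof}
We can assume that $\omega(G)=1$ and that $n$ is sufficiently large.  Let $\pi(v)$ be $1/n$ plus the total cost of the edges incident with $v$, so that $\pi(G)=3$.
Apply Lemma~\ref{lemma-forest} to obtain a set $X_0$ and an elimination forest $T$ of $G_0=G-X_0$.  The edges incident with $X_0$ have total cost $O(1/\lambda)$.  Let
$$W=\lceil m^{1+\gamma}\lambda^{c_2}\rceil,\quad w=\lceil m^\gamma\lambda^{c_2}\rceil,\quad k=\lceil m^\gamma/\lambda^a\rceil,\quad
\delta=\lceil m/\lambda^s\rceil,\quad R=\lceil 40\delta\log w\rceil,$$
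where $s>0$ is a constant chosen below.

\medskip\noindent\emph{The functions.}
For each $u\in V(G_0)$, we construct a function $z_u:V(G)\to\mathbb{Z}_0^+$ such that
\begin{equation}\label{eq-sparse}
\bigl|\{y\in N_T(u):\dist_{z_u}(x,y)\le R\}\bigr|<k\qquad\text{for every $x\in N_T(u)$.}
\end{equation}
Start with $z_u=0$.  While (\ref{eq-sparse}) fails for some $x$, choose $k$ of the vertices $y$, apply Lemma~\ref{lemma-spread} to the uniform distribution on them with the distance $2R$,
and add the result to $z_u$.  This raises the distance of at least $\eta k^2$ ordered pairs of vertices of $N_T(u)$ from at most $2R$ to more than $2R$.
Hence, there are at most $w^2/(\eta k^2)$ repetitions.  At the end, we have $z_u(G)\le Z$, where $Z=\delta^{1+\gamma}\lambda^{c_3}$ for a constant $c_3$ that does not depend on $s$.
Since $Z/(\delta k)=O(\lambda^{c_3+a-s\gamma})$, we can choose $s$ so that
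\begin{equation}\label{eq-z}
Z\le\delta k/\lambda^3.
\end{equation}

Let $d_u$ be the shortest-path metric of $G$ in which an edge $xy$ has length $1+(z_u(x)+z_u(y))/2$.  Observe that for all vertices $x$ and $y$,
$$\dist_{z_u}(x,y)=d_u(x,y)+1+(z_u(x)+z_u(y))/2.$$
Apply Lemma~\ref{lemma-coord} to $d_u$ and $N_T(u)$ with $\Delta=7\delta$, obtaining functions $f_{u,1},\ldots,f_{u,J}$ on $V(G)$, where $J=O(\lambda^2)$.

We use Lemma~\ref{lemma-share} for $G_0$, $T$ and the restrictions of these functions to the sets $T_u$, with $y_u(xx')=z_u(x)+z_u(x')$, $g=\lceil\lambda^{1/4}\rceil$ and $r=\lceil 4(c_2+a+s+3)\rceil$.
Since $m=2^\lambda$, we have $\exp(C_rg^3)\le\delta\le W$.  As $u$ is the most expensive vertex of $T_u$, we also have
$$Y\le\sum_u\sum_{x\in T_u}z_u(x)\pi(x)\le\sum_u Z\pi(u)\le 3Z.$$
Finally, the choice of $r$ ensures that $W/g^r=O(\delta k/\lambda^3)$.  Using (\ref{eq-z}), we thus obtain a set $F\subseteq E(G_0)$ and a system $f'$ such that
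$$\omega(F)=O(\lambda^{-1/4}),\qquad |f'_{u,j}-f_{u,j}|\le\delta\text{ on $T_u$},\qquad \var_F(f')=O(\delta k/\lambda^3).$$

\medskip\noindent\emph{The cuts.}
For each $u$ and $j$, divide the real line into half-open intervals of length $\delta$, and consider the edges of $C_F(u)$ whose ends are mapped by $f'_{u,j}$ to different intervals.
For a random shift of the intervals, an edge $e$ has this property with probability at most $\nabla f'_{u,j}(e)/\delta$.  We choose the shift for which these edges are cheapest.
Let $E_u$ consist of these edges for all $j$, together with all edges of $G_0$ incident with a vertex $x\in T_u$ such that $z_u(x)>\delta$.
There are at most $Z/\delta$ such vertices, and each has $\pi(x)\le\pi(u)$.  Therefore,
$$\sum_u\omega(E_u)\le\frac{J\var_F(f')+3Z}{\delta}=O(k/\lambda).$$
Divide the vertices into $k$ classes according to their depth in $T^F$ modulo $k$.  One of the classes, say $I$, satisfies $\sum_{u\in I}\omega(E_u)=O(1/\lambda)$.
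Let $F^*$ consist of the edges incident with $X_0$, of $F$, and of the sets $E_u$ for $u\in I$.  Then $\omega(F^*)=O(\lambda^{-1/4})$.

\medskip\noindent\emph{The width.}
Let $G^*=G_0-F^*$; the graph $G-F^*$ differs from $G^*$ only by isolated vertices.  Consider $u\in I$ and a component $Q$ of $C_F(u)-E_u$.
We claim that in $G^*$, the set $V(Q)$ has at most $2k$ neighbors outside of $C_F(u)$.  All these neighbors belong to $N_T(u)$, and by (\ref{eq-z}), at most $k$ of them have $z_u$ greater than $\delta$.
Let $N$ be the set of the other ones.

Each $x\in N$ is joined in $G^*$ to a vertex $x'$ of $Q$.  Since $xx'\notin E_u$, we have $z_u(x')\le\delta$, and thus $|f_{u,j}(x)-f_{u,j}(x')|\le 1+\delta\le 2\delta$ for all $j$.
The values of $f'_{u,j}$ on $Q$ lie in an interval of length $\delta$, and so the values of $f_{u,j}$ on $Q$ differ by at most $3\delta$.
Hence, any $x,y\in N$ satisfy $|f_{u,j}(x)-f_{u,j}(y)|\le 7\delta$ for all $j$.  By the choice of the functions,
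$$\dist_{z_u}(x,y)\le 7\delta(4\log w+1)+1+\delta\le R.$$
By (\ref{eq-sparse}), we have $|N|<k$, which proves the claim.

For $v\in V(G^*)$, let $N^*(v)$ be the set of vertices outside of $C_{F^*}(v)$ that have a neighbor in $C_{F^*}(v)$ in the graph $G^*$.
The forest $T^{F^*}$ with the bags $\{v\}\cup N^*(v)$ gives a tree decomposition of $G^*$.  All elements of $N^*(v)$ are ancestors of $v$ in $T^F$.
If none of the ancestors of $v$ in $T^F$ belongs to $I$, then there are fewer than $k$ of them.  Otherwise, let $u$ be the deepest one in $I$.
At most $k$ ancestors of $v$ lie in $C_F(u)$.  Moreover, $C_{F^*}(v)$ is contained in a component of $C_F(u)-E_u$, so by the claim, at most $2k$ elements of $N^*(v)$ lie outside of $C_F(u)$.
Hence, the decomposition has width at most $3k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $G$ is $d$-degenerate, we can orient its edges so that all outdegrees are at most $d$.  Let $\omega(e)$ be the cost of the tail of $e$, so that $\omega(G)\le d\rho(G)$.
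Apply Theorem~\ref{thm-edge}, and let $X$ be the set of tails of the edges of $F^*$.  Then $\rho(X)\le\omega(F^*)$, and $G-X$ is a subgraph of $G-F^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-eptas}]
The class is contained in $\GG_{c,1/2}$ for some $c$.  In each case, we give a polynomial-time algorithm with relative error $O(\lambda^{-1/4})$.
This suffices, since the error bound exceeds $\varepsilon$ only if the number of vertices is bounded by a function of $\varepsilon$, and then we can use brute force.

For (a), apply Theorem~\ref{thm-main} to the vertex weights $\rho$, and solve the problem exactly in $G-X$.  For a sufficiently large constant $a$,
the width $k=O(m/\lambda^a)$ satisfies $k\log^{O(1)}k=o(\log n)$, so this takes polynomial time.  As $\Pi$ is hereditary, we lose at most $\rho(X)$.
The optimum is at least $\rho(G)/(d+1)$, since $G$ is $(d+1)$-colorable.

For (b), the theorem of Nemhauser and Trotter~\cite{nt} reduces the problem in polynomial time, without worsening the approximation ratio, to an induced subgraph $G'$ in which
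every vertex cover has weight at least $\rho(G')/2$.  We apply Theorem~\ref{thm-main} to $G'$ and return the union of $X$ with an optimal vertex cover of $G'-X$.

For (c), let $\omega(e)$ be the maximum value of the constraint on $e$.  If the domain has size $b$, then a random assignment shows that the optimum is at least $\omega(G)/b^2$.
We apply Theorem~\ref{thm-edge} and find an optimal assignment for $G-F^*$ by dynamic programming, losing at most $\omega(F^*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-thin}]
Let $\varepsilon=C\lambda^{-1/4}$; we can assume that $\varepsilon\le 1$.  Start with unit costs and repeat the following $p=\lceil m/\varepsilon\rceil$ times:
Find a set $X_i$ by Theorem~\ref{thm-main} and double the costs of its vertices.  The final total cost is at most $n(1+\varepsilon)^p$.
Hence, if a vertex belongs to $s$ of the sets, then $s\le m+p\log(1+\varepsilon)\le 3\varepsilon p$.
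\end{proof}

\section*{Appendix}

We derive Lemma~\ref{lemma-coord} from the ball-carving argument of Awerbuch and Peleg~\cite{ap} and Linial and Saks~\cite{ls}.

\begin{proof}[Proof of Lemma~\ref{lemma-coord}]
We cover $N$ by \emph{clusters} in several phases.  At the start of a phase, the points of $N$ not yet covered are \emph{active}.
While there is an active point $x$, let $i\ge 0$ be the least integer such that the number of active points within distance $2(i+1)\Delta$ from $x$ is at most twice
the number of those within distance $2i\Delta$.  Note that $i\le\log w$.  The active points within distance $2i\Delta$ form a cluster, and
all points within distance $2(i+1)\Delta$ become inactive.  The clusters of one phase have diameter at most $4\Delta\log w$, the distance between any two of them is greater than $2\Delta$,
and they contain at least half of the previously uncovered points.  Hence, there are at most $\lceil\log w\rceil+1$ phases.

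Label the clusters of each phase by distinct binary strings of length $\lceil\log w\rceil$.  For each phase, each position and each of the two digits,
let $A$ be the union of the clusters of this phase whose labels have this digit at this position.  We take the $1$-Lipschitz function $f(x)=\min(2\Delta,d'(x,A))$,
where the distance to the empty set is infinite.  Adding zero functions if necessary, we have exactly $J$ functions.

Suppose that $x,y\in N$ and that all the functions differ by at most $\Delta$ on $x$ and $y$.  Let $K$ be the cluster containing $x$.
For each position, one of the corresponding sets $A$ contains $K$, and thus $y$ is within distance $\Delta$ from a cluster of the same phase whose label agrees with that of $K$ at this position.
At most one cluster of this phase is within distance $\Delta$ from $y$.  This cluster therefore has the same label as $K$, and so it is $K$ itself.
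It follows that $d'(x,y)\le(4\log w+1)\Delta$.
\end{proof}

\end{document}
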